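# A short proof that noncommutative measurable spaces are monadic over $C^*$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loregian and Lorenzin recently proved that $\sigma C^*$-algebras are monadic over $C^*$-algebras, using Wright's theorem on Pedersen–Baire envelopes and a criterion of Beck. We give a shorter proof that needs neither. More precisely:

- Monadicity follows from a counting argument and one computation, which shows that every morphism of Eilenberg–Moore algebras is $\sigma$-normal.
- The theorem has two complements: the monad is the Pedersen–Baire envelope, and monadicity also holds for completely positive unital maps. These rest on Wright's theorem, which we prove directly from compactness of the state space.

**Contents.** 1. Introduction · 2. Preliminaries on $\sigma C^*$-algebras · 3. Monadicity over $C^*$-algebras · 4. Pedersen–Baire envelopes and cpu maps

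## 1. Introduction

Gelfand duality lets one read a unital $C^*$-algebra as a noncommutative compact Hausdorff space. Measurable functions, unlike continuous ones, are stable under bounded monotone limits of sequences. Accordingly, Fritz and Lorenzin [FL26] proposed monotone $\sigma$-complete $C^*$-algebras, or *$\sigma C^*$-algebras*, as a setting for noncommutative measurable spaces.

The main theorem of Loregian and Lorenzin [LL26, §3] says that the forgetful functor
$$U\colon \sigma\mathsf{C}^*\longrightarrow \mathsf{C}^*$$
is monadic. It parallels a theorem of Furber for von Neumann algebras [Fur], and it is the basis of their results on Giry comonads, local presentability and tensor products.

Their proof is the only one we know of. It takes the left adjoint from Wright's representation theory [Wri73, Wri76]. It then shows that the comparison functor is fully faithful by presenting each counit as a coequalizer and applying a criterion of Beck. This involves nonunital $\sigma C^*$-algebras, a result on their unitizations, and two cases according to whether a kernel has a unit. A separate argument gives essential surjectivity.

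Section 3 below is a complete proof of the theorem, including the existence of the left adjoint, and it uses none of these tools. Section 4 proves the two complements and is not needed for Section 3. The statements are all known; our contribution concerns the proofs, whose ideas and sources we now describe.

### From a categorical viewpoint

- Monadicity requires only that a left adjoint exist, and the construction behind Freyd's adjoint functor theorem [ML98, §V.6] provides one. Van de Wetering obtains the left adjoint for $\omega$-complete effect algebras in this way, before applying Beck's theorem [vdW21, §3].
- The structure map of an algebra computes its suprema, by formula (1) below. This formula is taken from [LL26], where it serves to show that structure maps are $\sigma$-normal. Our observation is that the computation works for *every* morphism of algebras. It then gives fullness and surjectivity of the comparison functor at once, so no coequalizer is needed. The pattern is familiar from Manes's description of complete semilattices as algebras for the power set monad [ML98, §VI.2, Exercise 1].

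### From an operator-algebraic viewpoint

- The proof of monadicity uses no states, representations, biduals, ideals or quotients.
- Wright's theorem is a noncommutative Loomis–Sikorski theorem; see [SW13, Proposition 3.4 and Corollary 3.5] for its statement. We keep the classical strategy of discarding negligible sets of states, but define these sets through the order instead of through meagreness. The key lemma is modelled on that of Rasiowa and Sikorski [RS50]. We have not compared this variant in detail with Wright's original papers, and claim no priority for it.

## 2. Preliminaries on $\sigma C^*$-algebras

We assume the definitions of adjunction, monad and Eilenberg–Moore algebra [ML98, Chapters IV and VI], and the elementary properties of the order on a $C^*$-algebra.

**Convention 2.1.** All $C^*$-algebras and subalgebras are unital, and all maps between them are linear and unital.

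Call a sequence **admissible** if it is increasing, norm-bounded and consists of self-adjoint elements. Positive maps preserve admissibility, since they preserve inequalities $-\lambda\le a\le\lambda$. A **$\sigma C^*$-algebra** is a $C^*$-algebra in which each admissible sequence has a supremum among the self-adjoint elements. A positive map between $\sigma C^*$-algebras is **$\sigma$-normal** if it preserves these suprema.

A subset of a $\sigma C^*$-algebra is **$\sigma$-closed** if it contains the supremum of each of its admissible sequences. Two facts are immediate:

- A $\sigma$-closed $C^*$-subalgebra is a $\sigma C^*$-algebra, and its inclusion is $\sigma$-normal.
- The set on which two $\sigma$-normal maps agree is a $\sigma$-closed $*$-subspace.

We consider four base categories, where *cpu* means completely positive and unital.

| $\mathcal K$ | Objects | Morphisms |
|---|---|---|
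| $\mathsf C^*$ | $C^*$-algebras | $*$-homomorphisms |
| $\mathsf{cC}^*$ | commutative $C^*$-algebras | $*$-homomorphisms |
| $\mathsf C^*_{\rm cpu}$ | $C^*$-algebras | cpu maps |
| $\mathsf{cC}^*_{\rm cpu}$ | commutative $C^*$-algebras | cpu maps |

In each case $\sigma\mathcal K$ is the subcategory of $\sigma C^*$-algebras and $\sigma$-normal morphisms, and $U\colon\sigma\mathcal K\to\mathcal K$ is the forgetful functor.

## 3. Monadicity over $C^*$-algebras

This section proves the main theorem. We first construct a left adjoint and then invert the comparison functor.

**Proposition 3.1.** *For $\mathcal K=\mathsf C^*$ or $\mathsf{cC}^*$, the functor $U$ has a left adjoint.*

*Proof.* Fix $A\in\mathcal K$ and put $\kappa=(|A|+2)^{\aleph_0}$. For a $*$-homomorphism $f\colon A\to B$ with $B\in\sigma\mathcal K$, let $\langle f\rangle$ be the smallest $\sigma$-closed $C^*$-subalgebra of $B$ containing $f(A)$. It is reached from $f(A)$ in $\omega_1$ stages, each adjoining linear combinations, products, adjoints, norm limits of sequences and suprema of admissible sequences. Since $\kappa^{\aleph_0}=\kappa\ge 2^{\aleph_0}$, we have $|\langle f\rangle|\le\kappa$.

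Let $(f_i\colon A\to B_i)_i$ be the set of all such $f$ whose codomain has a subset of $\kappa$ as underlying set. The bounded product $\prod_iB_i$ lies in $\sigma\mathcal K$, with suprema computed coordinatewise. Put $\eta_A=(f_i)_i$ and $FA=\langle\eta_A\rangle$.

By the cardinality bound, any $f\colon A\to B$ equals $jf_i$ for some $i$ and some $j\colon B_i\cong\langle f\rangle\subseteq B$. Thus $g=j\,\mathrm{pr}_i\colon FA\to B$ is a $\sigma$-normal $*$-homomorphism with $g\eta_A=f$. Two such maps $g$ agree on a $\sigma$-closed $C^*$-subalgebra containing $\eta_A(A)$, hence on $FA$. ∎

**Notation 3.2.** Let $\mathcal K$ be any of the four categories for which $U$ has a left adjoint $F$. This covers $\mathsf C^*$ and $\mathsf{cC}^*$ by Proposition 3.1, and Theorem 4.4 will add the other two. Write $\eta$ for the unit, $\epsilon$ for the counit, $T=UF$ and $\mu=U\epsilon F$. Since $F$ takes values in $\sigma\mathcal K$, each $TA$ is a $\sigma C^*$-algebra and each $Th$ is $\sigma$-normal.

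The comparison functor $K\colon\sigma\mathcal K\to\mathrm{EM}(T)$ sends $B$ to $(B,\epsilon_B)$ and leaves the underlying maps unchanged.

**Theorem 3.3** (Loregian–Lorenzin)**.** *The functor $U$ is monadic, and $K$ is an isomorphism of categories.*

*Proof.* We show that forgetting the structure map is inverse to $K$.

*Algebras have suprema.* Let $(A,\alpha)$ be a $T$-algebra and $(a_n)$ an admissible sequence in $A$. Put $s=\sup_n\eta_A(a_n)\in TA$. Then $\alpha(s)\ge\alpha\eta_A(a_n)=a_n$ for all $n$. If $b$ is any upper bound of $(a_n)$, then $\eta_A(b)\ge s$, so $b=\alpha\eta_A(b)\ge\alpha(s)$. Hence $A$ is a $\sigma C^*$-algebra, and
$$\sup_n a_n=\alpha\Big(\sup_n\eta_A(a_n)\Big).\tag{1}$$

*Morphisms of algebras preserve them.* Let $h\colon(A,\alpha)\to(B,\beta)$ be a morphism, so that $h\alpha=\beta\,Th$. Since $Th$ is $\sigma$-normal and $Th\,\eta_A=\eta_Bh$, two uses of (1) give
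$$h\Big(\sup_n a_n\Big)=\beta\,Th\Big(\sup_n\eta_A(a_n)\Big)=\beta\Big(\sup_n\eta_B(h(a_n))\Big)=\sup_n h(a_n).$$
So $V(A,\alpha)=A$, $Vh=h$ defines a functor $V\colon\mathrm{EM}(T)\to\sigma\mathcal K$, and clearly $VK=\mathrm{id}$.

*The structure map is the counit.* The axiom $\alpha\mu_A=\alpha\,T\alpha$ says that $\alpha$ is a morphism of algebras $(TA,\mu_A)\to(A,\alpha)$. By the previous step, it is a morphism $FA\to A$ in $\sigma\mathcal K$. Its transpose under the adjunction is $\alpha\eta_A=\mathrm{id}_A$, so $\alpha=\epsilon_A$. Hence $KV=\mathrm{id}$. ∎

## 4. Pedersen–Baire envelopes and cpu maps

We now identify the monad and supply the left adjoint for cpu maps. We use the following textbook facts.

1. The state space of a $C^*$-algebra is weak-$*$ compact. A self-adjoint element is positive if and only if every state is nonnegative on it.
2. The bidual $A^{**}$ is a von Neumann algebra containing $A$, and is commutative if $A$ is. A positive map $f\colon A\to B$ extends to a normal positive map $f^{**}\colon A^{**}\to B^{**}$, which is cpu or a $*$-homomorphism if $f$ is. In particular, each state of $A$ extends to a normal state of $A^{**}$, denoted by the same letter.
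3. The smallest $\sigma$-closed $*$-subspace of $A^{**}$ containing $A$ is a $C^*$-subalgebra [Ped18, Theorem 4.5.4]. This is the **Pedersen–Baire envelope** $A^\infty$.

A $\sigma C^*$-algebra may have no $\sigma$-normal states. We shall see, however, that any countable family of suprema is respected by enough states to determine the order.

**Definition 4.1.** Let $B$ be a $\sigma C^*$-algebra. A **null sequence** in $B$ is a decreasing sequence $(d_n)$ of positive elements with infimum $0$. A state $\varphi$ **respects** it if $\varphi(d_n)\to0$. A property holds for **almost all** states if there is a countable family of null sequences such that every state respecting all of them has the property.

If each of countably many properties holds for almost all states, then so does their conjunction.

**Lemma 4.2.** *Let $B$ be a $\sigma C^*$-algebra and $b\in B$. If $\varphi(b)\ge0$ for almost all states $\varphi$, then $b\ge0$.*

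*Proof.* By considering $\operatorname{Re}b$ and $\pm\operatorname{Im}b$, we may assume that $b$ is self-adjoint. Take a nonempty countable family of null sequences witnessing the hypothesis. List it as $(d^k_n)_n$, $k=1,2,\dots$, with each member occurring infinitely often.

Suppose that $b\not\ge0$, and choose $\delta>0$ with $c_0:=b+\delta\not\ge0$. If $c_{k-1}\not\ge0$, then $-c_{k-1}$ is not a lower bound of $(d^k_n)_n$, whose infimum is $0$. We can therefore choose indices $n_k$ recursively so that
$$c_k:=c_{k-1}+d^k_{n_k}\not\ge0 .$$
The sets of states $\{\varphi:\varphi(c_k)\le0\}$ are nonempty, compact and decreasing in $k$. A state $\varphi$ in their intersection satisfies
$$\varphi(b)+\delta+\sum_{k\ge1}\varphi(d^k_{n_k})\le0 .$$
Hence $\varphi(b)<0$ and $\varphi(d^k_{n_k})\to0$. Each sequence of the family is decreasing and is listed infinitely often, so $\varphi$ respects all of them. This contradicts the hypothesis. ∎

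**Proposition 4.3** (Wright)**.** *For every $\sigma C^*$-algebra $B$ there is a $\sigma$-normal $*$-homomorphism $q\colon B^\infty\to B$ that is the identity on $B$.*

*Proof.* For a state $\varphi$ of $B$, consider the seminorm $\|x\|_\varphi=\varphi(x^*x)^{1/2}$ on $B^{**}$. Since $\|yx\|_\varphi\le\|y\|\,\|x\|_\varphi$, the set
$$L=\{x\in B^{**}:\ \|x\|_\varphi=0\text{ for almost all }\varphi\}$$
is a left ideal.

*Construction of $q$.* If $b\in B\cap L$, then Lemma 4.2 gives $-b^*b\ge0$, so $b=0$. Hence there is a linear projection $q\colon B+L\to B$ with kernel $L$. For $x\in B+L$, the Cauchy–Schwarz inequality gives $\varphi(q(x))=\varphi(x)$ for almost all $\varphi$. By Lemma 4.2, $q$ preserves positivity. Being unital, it also preserves self-adjointness.

*Suprema.* Let $(x_n)$ be an admissible sequence in $B+L$, with $\|x_n\|\le\lambda$ and with supremum $x$ in $B^{**}$. Then $b_n=q(x_n)$ is admissible with the same bound; let $b$ be its supremum in $B$. The sequence $(b-b_n)$ is null. So almost all $\varphi$ satisfy both $\varphi(b-b_n)\to0$ and $\|x_n-b_n\|_\varphi=0$ for every $n$. Moreover, $\varphi(x-x_n)\to0$ by normality. Since $y^2\le2\lambda y$ whenever $0\le y\le2\lambda$, these states satisfy
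$$\|x-b\|_\varphi\le\|x-x_n\|_\varphi+\|b-b_n\|_\varphi\le\sqrt{2\lambda\,\varphi(x-x_n)}+\sqrt{2\lambda\,\varphi(b-b_n)}\longrightarrow0 .$$
Thus $x\in B+L$ and $q(x)=b$. It follows that the $*$-subspace $(B+L)\cap(B+L)^*$ is $\sigma$-closed, so it contains $B^\infty$, and that the restriction of $q$ to $B^\infty$ is $\sigma$-normal.

*Products.* The kernel of this restriction is the left ideal $J=L\cap B^\infty$ of $B^\infty$. As the kernel of a positive map, $J$ is closed under adjoints, so it is a two-sided ideal. For $x,y\in B^\infty$ we obtain
$$xy-q(x)q(y)=(x-q(x))\,y+q(x)\,(y-q(y))\in J,$$
that is, $q(xy)=q(x)q(y)$. ∎

The adjunctions in our last statement are due to Wright [Wri76] for $*$-homomorphisms, and appear in [FL26, Corollary 3.3.8] for cpu maps. With them we recover all four monadicity statements over $C^*$-algebras in [LL26, §3].

**Theorem 4.4.** *For each of the four categories $\mathcal K$, the functor $U\colon\sigma\mathcal K\to\mathcal K$ is monadic. Its left adjoint is $A\mapsto A^\infty$, with the inclusion as unit.*

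*Proof.* For $A\in\mathcal K$, facts 2 and 3 give $A^\infty\in\sigma\mathcal K$. Let $f\colon A\to B$ be a morphism of $\mathcal K$ with $B\in\sigma\mathcal K$. The preimage of $B^\infty$ under $f^{**}$ is a $\sigma$-closed $*$-subspace containing $A$, so it contains $A^\infty$. By Proposition 4.3, the composite
$$A^\infty\xrightarrow{\ f^{**}\ }B^\infty\xrightarrow{\ q\ }B$$
is a morphism of $\sigma\mathcal K$ extending $f$. Two such extensions agree on a $\sigma$-closed $*$-subspace containing $A$, hence on $A^\infty$. This proves the adjunction, and Theorem 3.3 gives monadicity. ∎
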